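\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\arraystretch}{1.25}

\title{Counting elliptic curves with prescribed torsion by slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G05; Secondary: 11G50}

\begin{document}

\begin{abstract}
For each group $G$ in Mazur's list, Harron and Snowden proved that the number of elliptic curves over $\bQ$ with torsion subgroup $G$ and height at most $X$ has order $X^{1/d(G)}$, with $d(G)$ explicit. We give a short elementary proof. It rests on one observation: on a curve of height at most $X$, the slope of a non-vertical line through two rational torsion points is an integer of size $O(X^{1/12})$.
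\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The rational torsion points of an elliptic curve $E/\bQ$ form a finite group. By a theorem of Mazur \cite{mazur}, this group is one of
\begin{equation}
\label{mazur}
\bZ/N\bZ \quad (N=1,\dots,10,12), \qquad \bZ/2\bZ\times\bZ/N\bZ \quad (N=2,4,6,8).
\end{equation}
Harron and Snowden \cite{HS} found how frequent each of these groups is. We show that their answer can be read off from the classical equations for curves with torsion, using the Nagell--Lutz theorem and the addition law.

\subsection{The main result}

Write $E$ as $y^2=x^3+Ax+B$, with $A,B\in\bZ$ and no prime $p$ satisfying both $p^4\mid A$ and $p^6\mid B$. This is the \emph{minimal equation} of $E$, and $\max(|A|^3,|B|^2)$ is the \emph{height} of $E$. Let $N_G(X)$ count the $\bQ$-isomorphism classes of curves with height at most $X$ and torsion subgroup isomorphic to $G$.

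\begin{theorem}[Harron--Snowden]
\label{thm:main}
Let $G$ be in \eqref{mazur}, and define $d(G)$ by Table~\ref{t:d}. There are constants $K_1,K_2>0$ such that
\[
K_1X^{1/d(G)}\le N_G(X)\le K_2X^{1/d(G)}
\]
for all sufficiently large $X$. In particular, $\log N_G(X)/\log X\to 1/d(G)$ as $X\to\infty$.
\end{theorem}

\begin{table}[ht]
\caption{The exponents. In all tables, $N$ stands for $\bZ/N\bZ$ and $(2,N)$ for $\bZ/2\bZ\times\bZ/N\bZ$.}
\label{t:d}
{\small
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$G$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 12 & $(2,2)$ & $(2,4)$ & $(2,6)$ & $(2,8)$\\
\hline
$d(G)$ & $6/5$ & 2 & 3 & 4 & 6 & 6 & 12 & 12 & 18 & 18 & 24 & 3 & 6 & 12 & 24\\
\hline
\end{tabular}}
\end{table}

This is the main theorem of \cite{HS}, in the sharper form given in \S1.2 of that paper. (One must take $X$ large, since $N_G(X)$ can vanish for small $X$.) It includes the fact, due to Duke \cite{duke}, that curves with non-trivial torsion have density zero.

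\subsection{Earlier proofs and refinements}

Harron and Snowden work with universal curves $y^2=x^3+f(t)x+g(t)$, where $f$ and $g$ have degrees up to 16 and 24. For $\#G>4$ they use semi-stable reduction and the degree of the $j$-map to show that $f$ and $g$ are coprime and to find their degrees. They then analyze, prime by prime, the rescaling that makes the equation minimal. The group $\bZ/3\bZ$ and the three groups killed by 2 need further arguments.

Bruin and Najman \cite{BN} gave a uniform proof over number fields. They identify the moduli stacks with weighted projective lines and study how heights change under morphisms of such stacks. Asymptotic formulas were obtained in \cite{HS} for $\#G\le3$ and by Cullinan, Kenney and Voight \cite{CKV} for all $G$; see \cite{BM,phillips} for number fields.

We prove only Theorem~\ref{thm:main}, not these refinements. Our proof uses no moduli spaces, reduction theory or heights on weighted projective spaces. It needs no information about common factors of $f$ and $g$ or of their values.

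\subsection{Interpretation of $d(G)$}

To each $G$ we attach a family of Weierstrass equations $\cE_{m,n}$ and weights $\alpha,\beta$ for the parameters $m,n$. For the six groups of exponent at most 4, these are listed in Table~\ref{t:small}. For the other nine, we take
\begin{equation}
\label{eq:large}
\cE_{m,n}\colon\ y^2+(u-v)xy-uvw\,y=x^3-vw\,x^2, \qquad \alpha=\beta=1/\ell,
\end{equation}
where $u,v,w$ are the forms of degree $\ell$ in Table~\ref{t:large}. These are Kubert's families \cite[Table~3]{kubert} with denominators cleared, as in \cite{barrios}.

\begin{table}[ht]
\caption{The families for groups of exponent at most 4.}
\label{t:small}
{\small
\begin{tabular}{|c|l|c||c|l|c|}
\hline
$G$ & $\cE_{m,n}$ & $\alpha,\beta$ & $G$ & $\cE_{m,n}$ & $\alpha,\beta$\\
\hline\hline
1 & $y^2=x^3+mx+n$ & $4,6$ & 4 & $y^2=x(x-n)^2+m^2x^2$ & $1,2$\\ \hline
2 & $y^2=x(x^2+mx+n)$ & $2,4$ & $(2,2)$ & $y^2=x(x+m)(x+n)$ & $2,2$\\ \hline
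3 & $y^2=x^3+(mx+n)^2$ & $1,3$ & $(2,4)$ & $y^2=x(x+m^2)(x+n^2)$ & $1,1$\\ \hline
\end{tabular}}
\end{table}

\begin{table}[ht]
\caption{The families for groups of exponent at least 5.}
\label{t:large}
{\footnotesize
\begin{tabular}{|c|c|c|c|c|}
\hline
$G$ & $\ell$ & $u$ & $v$ & $w$\\
\hline\hline
5 & 1 & $n$ & $m$ & $n$\\ \hline
6 & 1 & $n$ & $m$ & $m+n$\\ \hline
7 & 2 & $n^2$ & $m(m-n)$ & $mn$\\ \hline
8 & 2 & $mn$ & $(m-n)(2m-n)$ & $m^2$\\ \hline
9 & 3 & $n^3$ & $m^2(m-n)$ & $n(m^2-mn+n^2)$\\ \hline
10 & 3 & $n(3mn-m^2-n^2)$ & $m(m-n)(2m-n)$ & $m^2n$\\ \hline
12 & 4 & $n(n-m)^3$ & $m(2m-n)(3m^2-3mn+n^2)$ & $(n-m)^2(2m^2-2mn+n^2)$\\ \hline
$(2,6)$ & 2 & $(m-3n)(m+3n)$ & $2n(5n-m)$ & $(m-n)^2$\\ \hline
$(2,8)$ & 4 & $2m(4m+n)(8m^2-n^2)$ & $n(2m+n)(8m^2+4mn+n^2)$ & $4m^2(4m+n)^2$\\ \hline
\end{tabular}}
\end{table}

In every case the Weierstrass coefficient $a_i$ of $\cE_{m,n}$ lies in $\bZ[m,n]$ and is homogeneous of weight $i$. Comparing the tables gives
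\begin{equation}
\label{eq:d}
d(G)=\frac{12}{\alpha+\beta},
\end{equation}
which is the formula of \cite[Theorem~1.1]{BN} in different notation. Thus, if $X=T^{12}$, then $X^{1/d(G)}$ is the area of a box with sides $T^\alpha$ and $T^\beta$.

\subsection{Overview of the proof}

\subsubsection{The function $N'_G(X)$}

Say that $E$ \emph{contains} $G$ if $G$ embeds in $E(\bQ)$. As in \cite{HS}, we first estimate the number $N'_G(X)$ of isomorphism classes of curves of height at most $X$ that contain $G$.

\begin{theorem}
\label{thm:main2}
For $G$ in \eqref{mazur} and $X$ large, $X^{1/d(G)}\lesssim N'_G(X)\lesssim X^{1/d(G)}$.
\end{theorem}

This implies Theorem~\ref{thm:main}. By Mazur's theorem, $0\le N'_G(X)-N_G(X)\le\sum_H N'_H(X)$, where $H$ runs over the groups in \eqref{mazur} having a proper subgroup isomorphic to $G$. Table~\ref{t:d} shows that $d(H)>d(G)$ for each such $H$, so the sum is $o(X^{1/d(G)})$.

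\subsubsection{Proof of Theorem~\ref{thm:main2}}

In \S\ref{s:count} we deduce Theorem~\ref{thm:main2}, for all fifteen groups at once, from the following properties of the families.

\begin{proposition}
\label{prop}
Let $G$ be in \eqref{mazur} and let $T\ge1$.
\begin{enumerate}
\item[(a)] A curve of height at most $T^{12}$ that contains $G$ is isomorphic to $\cE_{m,n}$ for some integers $m\lesssim T^\alpha$ and $n\lesssim T^\beta$.
\item[(b)] If $m,n$ are positive integers and $\cE_{m,n}$ is non-singular, then it contains $G$.
\item[(c)] Some member of the family is non-singular, and some member has a node.
\end{enumerate}
\end{proposition}

\subsubsection{Proof of Proposition~\ref{prop}}

This is given in \S\ref{s:eq}. The substance is in (a), since large parameters might conceivably give a curve whose minimal equation is small. We therefore start from the minimal equation and recover the parameters from its torsion points. For Table~\ref{t:small}, the parameters are essentially coordinates and slopes. For Table~\ref{t:large}, the ratio $v/u$ is a quotient of two differences of slopes.

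The closest precedent is the work of Garc\'ia-Selfa and Tornero \cite{GST}, who used the Nagell--Lutz theorem to describe torsion by equations in integers. For $\#G\le4$ their parametrizations are equivalent to those of Table~\ref{t:small}, and such equations have been used for counting in \cite{GJT}, \cite[\S5]{HS} and \cite{CJ}. The equation for $\bZ/2\bZ\times\bZ/4\bZ$ is also classical; see \cite{ono}. Slopes of lines through torsion points are known to be modular forms of weight one; see Khuri-Makdisi \cite{KM}. Lemma~\ref{lem:slope} can be viewed as a concrete replacement for the integral dependence argument of \cite[\S6]{BN}. What appears to be new is its application to three chords of the Tate normal form in \S\ref{ss:large}, which settles the nine larger groups together.

\subsection{Notation}

We write $f\lesssim g$ if $|f|\le Cg$ for an absolute constant $C$. Isomorphisms are over $\bQ$. The quantities $a_i$, $c_4$, $c_6$, $\Delta$ and $j=c_4^3/\Delta$ attached to a Weierstrass equation are those of \cite[\S III.1]{silverman}. Recall from there that the equation can be transformed into $y^2=x^3-27c_4x-54c_6$, and that it has a node exactly when $\Delta=0$ and $c_4\ne0$.

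\section{Counting elliptic curves in the families}
\label{s:count}

Here we assume Proposition~\ref{prop} and prove Theorem~\ref{thm:main2}. Put $T=X^{1/12}$, so that $X^{1/d(G)}=T^{\alpha+\beta}$ by \eqref{eq:d}.

\subsection{The upper bound}

There are $\lesssim T^{\alpha+\beta}$ pairs $(m,n)$ as in Proposition~\ref{prop}(a). Hence $N'_G(X)\lesssim T^{\alpha+\beta}$.

\subsection{The lower bound}

The invariants $c_4,c_6,\Delta\in\bZ[m,n]$ of $\cE_{m,n}$ are homogeneous of weights $4,6,12$.

\begin{lemma}
\label{lem:48}
Among the pairs $(m,n)$ of coprime positive integers, at most $48$ make $\cE_{m,n}$ singular, and at most $48$ give an elliptic curve with any prescribed $j$-invariant $j_0$.
\end{lemma}

\begin{proof}
The pairs in question are zeros of $\Phi=\Delta$ and of $\Phi=c_4^3-j_0\Delta$, respectively. In both cases $\Phi$ is homogeneous of weight 12, and it is non-zero by Proposition~\ref{prop}(c). So $\Phi(1,z)$ is a non-zero polynomial of degree at most $12/\beta\le48$, and it vanishes at $z=n/m^{\beta/\alpha}$. This number determines $(m,n)$: the exponent $2\beta/\alpha$ is a positive integer, so $z^2=n^2/m^{2\beta/\alpha}$ is a fraction in lowest terms.
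\end{proof}

Let $M_1=\lfloor\kappa T^\alpha\rfloor$ and $M_2=\lfloor\kappa T^\beta\rfloor$, and consider the integers $1\le m\le M_1$ and $1\le n\le M_2$. If the constant $\kappa>0$ is small enough, homogeneity gives $|27c_4|\le T^4$ and $|54c_6|\le T^6$. Making an integral equation minimal can only shrink its coefficients, so each non-singular $\cE_{m,n}$ has height at most $X$. It contains $G$ by Proposition~\ref{prop}(b).

At most $\sum_{k\ge2}M_1M_2/k^2\le\frac23M_1M_2$ of the pairs have a common factor. Lemma~\ref{lem:48} therefore gives
\[
N'_G(X)\ge\tfrac1{48}\left(\tfrac13M_1M_2-48\right)\gtrsim T^{\alpha+\beta}
\]
for large $T$. This proves Theorem~\ref{thm:main2}.

\section{Equations from torsion points}
\label{s:eq}

It remains to prove Proposition~\ref{prop}. Throughout, $E$ is a curve of height at most $T^{12}$ that contains $G$. Its minimal equation $y^2=x^3+Ax+B$ thus has $|A|\le T^4$ and $|B|\le T^6$. By a \emph{torsion point} we mean a non-zero rational point of finite order.

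\begin{lemma}
\label{lem:slope}
On the minimal equation of $E$, every torsion point has integer coordinates $x\lesssim T^2$ and $y\lesssim T^3$. A non-vertical line that joins two torsion points, or is tangent at one, has integer slope $\lambda\lesssim T$.
\end{lemma}

\begin{proof}
The coordinates are integers by the Nagell--Lutz theorem \cite[Cor.~VIII.7.2]{silverman}. Suppose $(x,y)$ has order $N$, so that $N\le12$. Then $(x/T^2,y/T^3)$ has order $N$ on the real curve with coefficients $A/T^4,B/T^6\in[-1,1]$. The $x$-coordinate of a point of order $N$ is a root of the squared division polynomial $\psi_N^2\in\bZ[A,B][x]$, whose leading term is $N^2x^{N^2-1}$ \cite[\S3.2]{washington}. Thus $x/T^2$ is a root of a polynomial with fixed leading term and bounded coefficients, and so is bounded. The equation of $E$ then bounds $y/T^3$.

If the line joins $P$ and $Q$ (with $P=Q$ for a tangent), the addition law gives
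\[
\lambda^2=x(P)+x(Q)+x(P+Q).
\]
The right side is an integer $\lesssim T^2$. As $\lambda$ is rational, it is an integer $\lesssim T$.
\end{proof}

\subsection{The cases of exponent at most 4}

To \emph{center} the minimal equation at a torsion point $(x_0,y_0)$ is to replace $x$ by $x+x_0$. The equation becomes $y^2=F(x)$, with
\[
F(x)=x^3+3x_0x^2+(3x_0^2+A)x+y_0^2,
\]
and the conclusions of Lemma~\ref{lem:slope} still hold. If a line $y=\lambda x+\nu$ meets this curve at $x=x_1,x_2,x_3$, counted with multiplicity, then
\begin{equation}
\label{eq:line}
F(x)=(x-x_1)(x-x_2)(x-x_3)+(\lambda x+\nu)^2.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop} for Table~\ref{t:small}]
(a) For trivial $G$, take $(m,n)=(A,B)$. In each of the other cases, Lemma~\ref{lem:slope} shows that the following $m$ and $n$ are integers of the required size.
\begin{itemize}
\item $G=\bZ/2\bZ$. Center at a point of order 2, and take $m=3x_0$ and $n=3x_0^2+A$.
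\item $G=\bZ/2\bZ\times\bZ/2\bZ$. Center at a point of order 2, and let $(-m,0)$ and $(-n,0)$ be the other two.
\item $G=\bZ/3\bZ$. Center at a point $P$ of order 3. The tangent $y=mx+n$ at $P=(0,n)$ has triple contact, so \eqref{eq:line} reads $F=x^3+(mx+n)^2$.
\item $G=\bZ/4\bZ$. Let $P$ have order 4, and center at $2P$. The tangent at $P$ passes through $-2P=(0,0)$, so it has the form $y=mx$. With $n=x(P)$, \eqref{eq:line} reads $F=x(x-n)^2+m^2x^2$.
\item $G=\bZ/2\bZ\times\bZ/4\bZ$. As in the previous case, $F=x(x-\xi)^2+\lambda^2x^2$, and $\lambda\ne0$ since $F$ has distinct roots. The two non-zero roots $r$ of $F$ are integers $\lesssim T^2$, and each satisfies $-r=((r-\xi)/\lambda)^2$. So we may write them as $-m^2$ and $-n^2$.
\end{itemize}

(b) This is clear when $2G=0$. For $\bZ/3\bZ$, the line $y=mx+n$ has triple contact at $(0,n)$, so this point has order 3. For $\bZ/4\bZ$, the line $y=mx$ is tangent at $(n,mn)$ and passes through the point $(0,0)$ of order 2, so $(n,mn)$ has order 4. For $\bZ/2\bZ\times\bZ/4\bZ$, all the 2-torsion is rational, and there is a point of order 4 by the previous case, since
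\[
x(x+m^2)(x+n^2)=x(x-mn)^2+(m+n)^2x^2.
\]

(c) In all six families $\cE_{1,2}$ is non-singular. For trivial $G$, the member $\cE_{-3,2}$ is the nodal cubic $y^2=(x-1)^2(x+2)$. In the other five, $\cE_{1,0}$ is the nodal cubic $y^2=x^2(x+1)$.
\end{proof}

\subsection{The cases of exponent at least 5}
\label{ss:large}

We use the classical parametrization of these curves, which is purely algebraic and says nothing about heights. It is tabulated in \cite[Table~3]{kubert}; the formulas are written out in a single variable in \cite[\S2.1]{CJ}.

\begin{theorem}[Kubert]
\label{thm:kubert}
Let $G$ be in Table~\ref{t:large}, and regard $b=vw/u^2$ and $c=v/u$ as rational functions of $t=m/n$. For all but finitely many $t\in\bQ$, the Tate normal form
\begin{equation}
\label{eq:tate}
y^2+(1-c)xy-by=x^3-bx^2
\end{equation}
is defined and non-singular. Whenever it is, it contains $G$ and $(0,0)$ is a torsion point. Every elliptic curve over $\bQ$ that contains $G$ is isomorphic to one of these curves.
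\end{theorem}

When $u\ne0$, replacing $(x,y)$ by $(x/u^2,y/u^3)$ turns \eqref{eq:tate} into $\cE_{m,n}$. Note also that $u$ and $v$ are coprime polynomials, as their factorizations in Table~\ref{t:large} show.

\begin{proof}[Proof of Proposition~\ref{prop} for Table~\ref{t:large}]
(a) Choose $t=m/n$, in lowest terms, such that $E$ is isomorphic to \eqref{eq:tate}, and hence to $\cE_{m,n}$. We have $b\ne0$, since otherwise $P=(0,0)$ would be singular. The line $y=0$ is tangent at $P$ and meets the curve again at $(b,0)$. Hence
\[
P=(0,0),\qquad -P=(0,b),\qquad -2P=(b,0),\qquad 2P=(b,bc).
\]
The chords from $P$ to $-2P$, from $P$ to $2P$, and from $-P$ to $-2P$ have slopes $0$, $c$ and $-1$.

An isomorphism from \eqref{eq:tate} to the minimal equation of $E$ has the form
\[
(x,y)\mapsto(k^2x+r,\ k^3y+k^2sx+r')
\]
with $k,r,r',s\in\bQ$ and $k\ne0$ \cite[Prop.~III.3.1]{silverman}. It takes a line of slope $\lambda$ to one of slope $k\lambda+s$. By Lemma~\ref{lem:slope}, the numbers $s$, $s+kc$ and $s-k$ are integers $\lesssim T$. So are $k$ and $kc$, and therefore $v/u=kc/k$ is a quotient of two integers $\lesssim T$.

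We finish with the usual estimate for the height of a value of a rational function (cf.\ \cite[Thm.~VIII.5.6]{silverman}). The resultant $R$ of the forms $u$ and $v$ is a non-zero integer. Each of $Rm^{2\ell-1}$ and $Rn^{2\ell-1}$ can be written as $pu+qv$, with $p$ and $q$ fixed integral forms of degree $\ell-1$. At our coprime pair $(m,n)$, it follows that $\gcd(u,v)$ divides $R$, and so $u,v\lesssim T$. With $M=\max(|m|,|n|)$, the same identities now give $M^{2\ell-1}\lesssim M^{\ell-1}T$. Thus $M\lesssim T^{1/\ell}$, as required.

(b) If $\cE_{m,n}$ is non-singular then $u\ne0$, since otherwise $(0,0)$ is a singular point of \eqref{eq:large}. So Theorem~\ref{thm:kubert} applies with $t=m/n$.

(c) Theorem~\ref{thm:kubert} provides non-singular members. At a zero $(m,n)\ne(0,0)$ of $v$ we have $u\ne0$, and $\cE_{m,n}$ is the nodal cubic $y(y+ux)=x^3$.
\end{proof}

This completes the proof of Proposition~\ref{prop}, and with it that of Theorem~\ref{thm:main}.

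\end{document}
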